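\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\Ra}{\Rightarrow}

\begin{document}
\title{Feebly compact paratopological groups without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorems of Banakh and Ravsky that products and extensions of feebly compact paratopological groups are feebly compact. We also reprove their description of the feebly compact paratopological groups that are topological. No separation axioms are assumed. The argument rests on two elementary lemmas, one on subsequences and one on the inversion, and uses no completion or compactification.
\end{abstract}

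\maketitle

\section*{Introduction}

The main results of Banakh and Ravsky \cite{BR} say that the class of feebly compact paratopological groups is closed under Tychonoff products \cite[Theorem 4.1]{BR} and under extensions \cite[Theorem 4.8]{BR}. They come with a list of conditions under which such a group is topological \cite[Proposition 3.15]{BR}. The proofs in \cite{BR} depend on three substantial theorems, due to Arhangel'skii and Reznichenko \cite{AR}, Comfort and Ross \cite{CRoss}, and Comfort and Robertson \cite{CRob}. The proof for extensions also needs a Ra\u\i kov completion of paratopological groups, whose construction fills a section of \cite{BR}.

Here we prove the three results in full generality, directly from the definitions. In Section~\ref{s:seq} we show that, for topological groups, feeble compactness amounts to sequential compactness with respect to each countable family of neighborhoods of the identity. In Section~\ref{s:inv} we get the continuity of the inversion from one explicit sequence of open sets. In Section~\ref{s:pres} the product theorem then follows by the diagonal procedure, and the extension theorem by passing to a subsequence twice. The completion is replaced by the one-line inclusion \eqref{eq:closure}. The theorems of Comfort--Ross and Comfort--Robertson come out as special cases. The sources of the ideas are indicated in the sections where they are used.

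\section{Preliminaries}

\subsection{Spaces}
No separation axioms are assumed. A space is \emph{regular} if each point has a base of closed neighborhoods. It is \emph{quasiregular} if each nonempty open set contains a closed set with nonempty interior.

A point is an \emph{accumulation point} of a sequence of sets $(O_n)$ if each of its neighborhoods meets $O_n$ for infinitely many $n$. A space is \emph{feebly compact} if it has no infinite locally finite family of open sets. Equivalently, each sequence of nonempty open sets has an accumulation point. This property passes to continuous images.

\subsection{Paratopological groups}
A \emph{paratopological group} is a group $G$ with a topology in which the multiplication is jointly continuous. We write $\N$ for the family of open neighborhoods of the identity $e$. For $A,B\subseteq G$ and $V\in\N$ we have
$$\ol A\cdot\ol B\subseteq\ol{AB}\qquad\text{and}\qquad \ol A\subseteq AV^{-1}.$$
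If the inversion is continuous at $e$, then $G$ is a topological group. For a normal subgroup $H$, closed or not, $G/H$ is a paratopological group and the quotient map is open. The group $G$ is called
\begin{itemize}
\item \emph{precompact} (\emph{left $\w$-precompact}) if for each $U\in\N$ we have $G=FU$ for some finite (countable) set $F$;
\item \emph{saturated} if $O^{-1}$ has nonempty interior for each nonempty open set $O$;
\item \emph{topologically periodic} if for each $x\in G$ and $U\in\N$ we have $x^n\in U$ for some $n\ge1$.
\end{itemize}

\subsection{Semiregularization}
Put $A^r=\operatorname{int}\ol A$. The \emph{semiregularization} $X_{sr}$ of a space $X$ is the set $X$ with the weaker topology whose base consists of the open sets $O$ with $O=O^r$. If $B$ runs over a base of $X$, then $B^r$ runs over a base of $X_{sr}$. For a basic open box in a product we have $(\prod B_\alpha)^r=\prod B_\alpha^r$. Hence semiregularization commutes with Tychonoff products.

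The next lemma is known (see \cite{Rav2} and \cite[Lemmas 1.1 and 3.5]{BR}). We include its proof.

\begin{lemma}\label{l:sr}
If $G$ is a paratopological group, then $G_{sr}$ is a regular paratopological group, and $G$ is feebly compact if and only if $G_{sr}$ is.
\end{lemma}

\begin{proof}
Let $O=O^r$. If $A,B$ are open and $AB\subseteq O$, then $A^rB^r$ is an open subset of $\ol O$, so $A^rB^r\subseteq O$. Thus the multiplication of $G_{sr}$ is continuous. If $V\in\N$ and $V^2\subseteq O$, then $\ol VV$ is an open subset of $\ol O$, so $V^r\subseteq\ol V\subseteq O$. Since $\ol V$ is closed in $G_{sr}$, the group $G_{sr}$ is regular.

If open sets $A,B$ are disjoint, then so are $A^r,B^r$. So, for open sets $O_n$, an accumulation point of $(O_n^r)$ in $G_{sr}$ is an accumulation point of $(O_n)$ in $G$. Hence $G$ is feebly compact if $G_{sr}$ is. Conversely, $G_{sr}$ is a continuous image of $G$.
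\end{proof}

\section{A sequential criterion for topological groups}\label{s:seq}

Let $G$ be a topological group and $\V\subseteq\N$. We say that a sequence $(x_n)$ \emph{$\V$-converges} to $x\in G$ if for each $V\in\V$ we have $x_n\in Vx$ for all but finitely many $n$.

The following criterion is an internal counterpart of the Comfort--Ross description of pseudocompact groups as $G_\delta$-dense subgroups of compact groups \cite{CRoss}. Its proof uses the Mal'tsev operation $xy^{-1}z$, whose relevance to pseudocompactness is known from the work of Reznichenko and Uspenskij \cite{RU}.

\begin{lemma}\label{l:seq}
A topological group $G$ is feebly compact if and only if
\begin{itemize}
\item[\textup{(S)}] for each countable $\V\subseteq\N$, each sequence in $G$ has a $\V$-convergent subsequence.
\end{itemize}
Such a group is precompact and topologically periodic.
\end{lemma}

\begin{proof}
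Let $G$ be feebly compact, and let $\V$ and $(x_n)$ be given. Take a decreasing sequence of symmetric sets $W_k\in\N$ such that each member of $\V$ contains some $W_k^2$. Let $x$ be an accumulation point of the sequence $(W_nx_n)$. Choose $n_0<n_1<\cdots$ so that $W_kx$ meets $W_{n_k}x_{n_k}$. Then $x_{n_k}\in W_k^2x$, so $(x_{n_k})$ $\V$-converges to $x$.

Now assume (S). Then for each sequence $(x_n)$ and each $U\in\N$
\begin{equation}\label{eq:cauchy}
\text{there is an infinite set $I\subseteq\w$ such that $x_m^{-1}x_n\in U$ for all $m,n\in I$.}
\end{equation}
Indeed, take $V\in\N$ with $VV^{-1}\subseteq U$. By (S), some set $Vy$ contains $x_n^{-1}$ for infinitely many $n$, and these $n$ form the required set $I$. By \eqref{eq:cauchy}, no sequence satisfies $x_n\notin x_mU$ for all $m<n$, so $G$ is precompact. Taking $x_n=g^n$ for $g\in G$ shows that $G$ is topologically periodic.

Finally, let $(O_n)$ be a sequence of nonempty open sets. Choose points $x_n$ and symmetric sets $V_n\in\N$ with $V_nx_n\subseteq O_n$. Put $\V=\{V_n:n\in\w\}$. After passing to a subsequence, we may assume that $(x_n)$ $\V$-converges to a point $x$. Given $U\in\N$, take $I$ as in \eqref{eq:cauchy}. For each $n\in I$ there is $m\in I$ with $x_m\in V_nx$, and then
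$$xx_m^{-1}x_n\in V_nx_n\cap xU.$$
So $xU$ meets $O_n$ for all $n\in I$, and $x$ is an accumulation point of $(O_n)$.
\end{proof}

\section{When is the inversion continuous?}\label{s:inv}

Arhangel'skii and Reznichenko \cite{AR} proved that regular feebly compact paratopological groups are topological. We obtain this from an earlier device of Pfister \cite{Pfi}, who considered an accumulation point of the partial products $x_n=a_1\cdots a_n$ of small elements. Feeble compactness does not provide such a point, so we replace the points $x_{n-1}$ by suitable open sets $O_n$. (On the Sorgenfrey circle these are the consecutive arcs $[x_{n-1},x_n)$.)

\begin{lemma}\label{l:inv}
Let $G$ be a feebly compact paratopological group. For each $U\in\N$ there is $V\in\N$ with $V^{-1}\subseteq\ol U$. In particular, if $G$ is regular, then it is a topological group.
\end{lemma}

\begin{proof}
Suppose that there is no such $V$. Put $V_0=U$ and $x_0=e$. For $n\ge1$ choose $V_n\in\N$ with $V_n^2\subseteq V_{n-1}$ and $a_n\in V_n$ with $a_n^{-1}\notin\ol U$, and put $x_n=x_{n-1}a_n$. Then $x_nV_n\subseteq x_{n-1}V_{n-1}$. The open set
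$$O_n=x_{n-1}V_{n-1}\setminus x_n\ol U$$
contains $x_{n-1}=x_na_n^{-1}$, so the sequence $(O_n)_{n\ge1}$ has an accumulation point $y$. Fix $n\ge1$. Since $O_m\subseteq x_nV_n$ for all $m>n$, we have $y\in x_n\ol{V_n}$, whence
$$yV_1\subseteq x_n\ol{V_1}V_1\subseteq x_n\ol U.$$
Thus the neighborhood $yV_1$ of $y$ meets none of the sets $O_n$, a contradiction.
\end{proof}

The next theorem is \cite[Proposition 3.15]{BR}. It is not needed in Section~\ref{s:pres}. The implications $(3,4,5)\Ra(2)$ go back to Alas and Sanchis \cite{AS} and Ravsky \cite{Rav2}. The proof of $(2)\Ra(6)$ adapts an argument of Reznichenko presented in \cite[Lemma 3.4]{BR}.

\begin{theorem}\label{t:inv}
The following properties of a feebly compact paratopological group $G$ are equivalent:
\begin{enumerate}
\item $G$ is quasiregular;
\item $G$ is saturated;
\item $G$ is Baire and topologically periodic;
\item $G$ is Baire and left $\w$-precompact;
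\item $G$ is precompact;
\item $G$ is a topological group.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ A nonempty open set $O$ contains $a\ol U$ for some $a\in G$ and $U\in\N$. With $V$ from Lemma~\ref{l:inv}, we get $Va^{-1}\subseteq O^{-1}$.

\smallskip
$(2)\Ra(6)$ Given $U\in\N$, take $V\subseteq U$ as in Lemma~\ref{l:inv} and a nonempty open set $O\subseteq V^{-1}$. Since $O\subseteq\ol U$, there is a point $a\in O\cap U$. Then $a^{-1}O\in\N$ and $(a^{-1}O)^{-1}\subseteq VU\subseteq U^2$.

\smallskip
$(3,4,5)\Ra(2)$ It suffices to show that $(V^3)^{-1}$ has nonempty interior for each $V\in\N$. Put $C=\ol{V^{-1}}\subseteq(V^2)^{-1}$. Under (4) or (5), the group $G$ is covered by countably or finitely many right translates of $V^{-1}$, respectively. In both cases $C$ has nonempty interior.

Under (3), the closed sets $\{x:x^n\in C\}$, $n\ge1$, cover $G$. So one of them contains an open neighborhood $O$ of some point $a$. Shrink $O$ so that $x^{n-1}\in a^{n-1}V$ for all $x\in O$. Then $x^{-1}=x^{n-1}x^{-n}\in a^{n-1}V^3$ for all $x\in O$, that is, $Oa^{n-1}\subseteq(V^3)^{-1}$.

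\smallskip
$(6)\Ra(1,3,4,5)$ A topological group is regular, so by Lemma~\ref{l:seq} only the Baire property remains to be checked. Given a nonempty open set $O_0$ and dense open sets $D_n$, choose nonempty open sets $O_{n+1}$ with $\ol{O_{n+1}}\subseteq O_n\cap D_n$. An accumulation point of $(O_n)$ lies in $O_0\cap\bigcap_nD_n$.
\end{proof}

\section{Operations preserving feeble compactness}\label{s:pres}

\subsection{Products}
For Hausdorff topological groups the following result is the theorem of Comfort and Ross \cite[Theorem 1.4]{CRoss}; see \cite{Arh,RU,Tka} for further developments. The general case is \cite[Theorem 4.1]{BR}, where it is reduced to that theorem. We make the same first reduction and then verify (S).

\begin{theorem}\label{t:prod}
If the paratopological groups $G_\alpha$, $\alpha\in A$, are feebly compact, then so is $G=\prod_{\alpha\in A}G_\alpha$.
\end{theorem}

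\begin{proof}
Since $G_{sr}=\prod(G_\alpha)_{sr}$, Lemmas~\ref{l:sr} and~\ref{l:inv} allow us to assume that all $G_\alpha$ are topological groups. Take a sequence in $G$ and a countable family $\V\subseteq\N$. We may assume that each $V\in\V$ is a box $\prod V_\alpha$ with $V_\alpha=G_\alpha$ for all but finitely many $\alpha$. Then the set $B$ of those $\alpha$ for which $V_\alpha\ne G_\alpha$ for some $V\in\V$ is countable.

Apply Lemma~\ref{l:seq} to the coordinates $\alpha\in B$ one after another and take the diagonal subsequence. For each $\alpha\in B$, its $\alpha$-th coordinates $\{V_\alpha:V\in\V\}$-converge to some point $x(\alpha)\in G_\alpha$. Put $x(\alpha)=e$ for $\alpha\notin B$. Each $V\in\V$ restricts only finitely many coordinates, so the subsequence $\V$-converges to $x$. By Lemma~\ref{l:seq}, $G$ is feebly compact.
\end{proof}

\subsection{Extensions}
Comfort and Robertson \cite[Theorem 6.3(c)]{CRob} proved the next result for closed normal subgroups of Hausdorff topological groups. The general case is \cite[Theorem 4.8]{BR}.

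The obstacle is that a quotient of a regular paratopological group need not be regular \cite{BRq}. It is regular when the kernel is compact \cite{Rav1}, and the completion serves in \cite{BR} to make the kernel compact. Inclusion \eqref{eq:closure} below shows that a precompact kernel is enough. The computation that follows it is the usual proof that an extension of a topological group by a topological group is topological, a fact due to Ravsky (see \cite[Section 4.2]{BR}).

\begin{theorem}\label{t:ext}
A paratopological group $G$ is feebly compact whenever it has a normal subgroup $H$ for which both $H$ and $G/H$ are feebly compact.
\end{theorem}

\begin{proof}
Passing to $G_{sr}$ only weakens the topologies of $H$ and $G/H$. So by Lemma~\ref{l:sr} we may assume that $G$ is regular. Then $H$ is a precompact topological group by Lemmas~\ref{l:inv} and~\ref{l:seq}. Let $\pi:G\to G/H$ be the quotient map.

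\smallskip
\emph{Step 1: $G$ is a topological group.} Let $U\in\N$. Since the inversion of $H$ is continuous, there is $V\in\N$ with $V\subseteq U$ and $(V^2\cap H)^{-1}\subseteq U$. Choose $T\in\N$ with $\ol{T^2}\subseteq V$ and a finite set $F\subseteq H$ with $H\subseteq TF$. Then
\begin{equation}\label{eq:closure}
\ol{TH}\subseteq\ol{T^2F}=\ol{T^2}F\subseteq VH.
\end{equation}
Lemma~\ref{l:inv}, applied to $G/H$, gives $W\in\N$ with $W\subseteq V$ and $\pi(W)^{-1}\subseteq\ol{\pi(T)}$. As $\pi$ is open, $W^{-1}\subseteq\ol{TH}\subseteq VH$. For $w\in W$ write $w^{-1}=vh$ with $v\in V$ and $h\in H$. Then $h^{-1}=wv\in V^2\cap H$, so $h\in U$. Hence $W^{-1}\subseteq U^2$.

\smallskip
\emph{Step 2: $G$ satisfies \textup{(S)}.} Take a sequence $(x_n)$ in $G$ and a countable family $\V\subseteq\N$. Choose a decreasing sequence of sets $W_k\in\N$ such that each member of $\V$ contains some $W_k^2$. By Lemma~\ref{l:seq} for the topological group $G/H$, there are $x\in G$ and $n_0<n_1<\cdots$ with $\pi(x_{n_k})\in\pi(W_kx)$. Thus
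$$x_{n_k}\in W_kh_kx\quad\text{for some }h_k\in H.$$
By the same lemma for $H$, there are $h\in H$ and $k_0<k_1<\cdots$ with $h_{k_j}\in W_jh$. Then
$$x_{n_{k_j}}\in W_{k_j}W_jhx\subseteq W_j^2hx,$$
so this subsequence $\V$-converges to $hx$. By Lemma~\ref{l:seq}, $G$ is feebly compact.
\end{proof}

\end{document}
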